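\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\begin{document}

\begin{center}
{\LARGE Reaching quantum equilibrium: an exponential $H$-theorem for an isolated system}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\bigskip

In pilot-wave theory the Born rule is often attributed to dynamical relaxation. For isolated systems this view rests on an $H$-theorem, which does not show that equilibrium is reached, and on simulations over finite times. We prove complete and exponential relaxation for a spinless particle in a three-dimensional cavity with a bounded, static potential, and for similar systems in every higher dimension. There is no environment, external driving or magnetic field. For a specially constructed stationary pilot wave, every initial probability density relaxes to the Born rule. Under a mild regularity condition the coarse-grained $H$-function obeys an exponential bound at all times, with no residue. The decay survives arbitrary small errors in the potential and wave function, for a time logarithmic in the error. We also show that, for generic finite superpositions of a two-dimensional oscillator, exponential decay cannot continue indefinitely in the tails.

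\bigskip

\section{Introduction}

The Born rule entered pilot-wave theory as an assumption about initial conditions (de Broglie 1928; Bohm 1952). It was soon objected that a deterministic theory ought to derive the rule (Keller 1953). A dynamical answer was proposed by Bohm (1953), and in general form by Valentini (1991): an ensemble with $\rho\neq|\psi|^{2}$ is stirred by the de Broglie velocity field until the two densities agree on a coarse-grained level.

In his evaluation of the objections to the theory, Valentini (2024) argues that it should be read as a nonequilibrium physics containing quantum mechanics as a special case. This reading requires an account of why equilibrium is observed, and two results are offered. The first is the inequality $\bar{H}(t)\leq\bar{H}(0)$, for initial states without fine-grained structure. The second is the approximate law $\bar{H}(t)\approx\bar{H}_{0}e^{-t/\tau}$, inferred from simulations. Neither establishes that $\bar{H}$ tends to zero, and the gap remains a standard criticism (Drezet 2021; Oldofredi 2026).

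Here we close the gap for a class of isolated systems with ordinary Hamiltonians $-\frac{1}{2}\nabla^{2}+V$. As far as we know this is the first proof of complete relaxation, at any rate, for such a system. The systems are designed for the purpose, and we make no claim about typical Hamiltonians.

After reviewing earlier work and stating the theorem, we take up three questions: whether a stationary wave can stir an ensemble, whether the stirring yields an exponential law, and how far the result depends on special conditions.

\section{Elements of quantum relaxation}

\subsection{Dynamics and coarse-graining}

Let the configuration $q$ lie in a bounded open set $\Omega\subset\mathbb{R}^{d}$ with impenetrable (Dirichlet) walls. With unit masses and $\hbar=1$,
\begin{equation}
i\frac{\partial\psi}{\partial t}=\hat{H}\psi=-\frac{1}{2}\nabla^{2}\psi+V\psi\ ,\qquad\frac{dq}{dt}=v=\operatorname{Im}\frac{\nabla\psi}{\psi}\ .
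\end{equation}
An ensemble density obeys $\partial_{t}\rho+\nabla\cdot(\rho v)=0$, and the ratio $\rho/|\psi|^{2}$ is constant along trajectories. All densities are set to zero outside $\Omega$.

We divide $\Omega$ into cells by a cubic grid of spacing $\varepsilon\leq1$. If $P_{i}$ and $\mu_{i}$ are the weights given to the $i$th cell by $\rho$ and $|\psi|^{2}$, the coarse-grained $H$-function is
\begin{equation}
\bar{H}=\sum_{i}P_{i}\ln\frac{P_{i}}{\mu_{i}}=\sum_{i}\mu_{i}\,\Lambda(P_{i}/\mu_{i})\ ,\qquad\Lambda(x)=x\ln x-x+1\geq0\ . \label{Hbar}
\end{equation}
We write $\|f\|_{L}$ for the sum of $\sup|f|$ and the Lipschitz constant of $f$ on $\mathbb{R}^{d}$. The letters $C$ and $c$ denote positive constants that may change from line to line.

\subsection{Status of relaxation}

Approximately exponential decay has been found numerically for superpositions in a box (Valentini and Westman 2005; Towler, Russell, and Valentini 2012). For an oscillator, Abraham, Colin, and Valentini (2014) found that the decay can halt at a nonzero residue, and they asked whether it can continue indefinitely. Chaos and ergodicity have been studied extensively, largely by numerical means (Efthymiopoulos, Contopoulos, and Tzemos 2017; Tzemos and Contopoulos 2020). In particular, Cesa, Martin, and Struyve (2016) found chaotic trajectories for stationary states.

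The analytical models known to us rely on something outside the relaxing system. Bohm (1953) invoked random collisions. Philbin (2014) considered repeated measurement and re-preparation. Drezet (2021), whose result is the closest to ours, obtained a Bernoulli map and rapid relaxation for idealised packets that become entangled with a fresh pointer at every step. Exactly chaotic trajectories are also known for a charge on a torus driven by time-periodic electromagnetic fields (Weigert 1990; Faisal and Schwengelbeck 1995).

\subsection{An exponential $H$-theorem}

\noindent\textbf{Theorem 1.} \textit{For each $d\geq3$ there is a bounded connected open set $\Omega\subset\mathbb{R}^{d}$ and a family of real static potentials $V$, smooth and bounded on $\Omega$ and labelled by $\lambda\in(0,\infty)^{3}$, each with a normalised eigenfunction $\psi$ that has no zeros in $\Omega$. Almost all trajectories exist for all time, and for Lebesgue-almost every $\lambda$ the following hold.}

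\textit{(a) For every initial probability density $\rho_{0}$ and every bounded measurable $g$,}
\begin{equation}
\int dq\ g\,\rho_{t}\longrightarrow\int dq\ g\,|\psi|^{2}\qquad(t\rightarrow\pm\infty)\ . \label{weak}
\end{equation}
\textit{In particular $\bar{H}(t)\rightarrow0$ for every grid.}

\textit{(b) For each $0<\beta\leq1$ there are constants $C$ and $\tau$ such that, whenever}
\begin{equation}
\rho_{0}\leq K\ ,\qquad\int dq\ |\rho_{0}(q+q^{\prime})-\rho_{0}(q)|\leq K|q^{\prime}|^{\beta}\quad\text{for all }q^{\prime}\ , \label{reg}
\end{equation}
\textit{with $K\geq1$, we have for all $t$ and all $\varepsilon\leq1$}
\begin{equation}
\bar{H}(t)\leq CK^{2}\varepsilon^{-d/2}e^{-|t|/\tau}\ . \label{main}
\end{equation}

Condition (\ref{reg}) with $\beta=1$ covers all bounded densities of bounded variation, including step functions. Fine-grained structure is allowed. The case $d=3$ describes one particle in ordinary space, and we shall see that no smaller $d$ is possible.

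The proof occupies Sections 3 and 4.

\section{A stationary wave that stirs?}

Our cavity is a closed duct carrying a steady quantum current. A thin wall cuts the current in two, and the halves are stacked and rejoined. On each lap the cross-section undergoes a baker's transformation. This idea comes from fluid mixing, where Carri\`{e}re (2007) studied an approximate version numerically (see also MacKay 2008). Our task is to realise it exactly with a solution of the Schr\"{o}dinger equation and a bounded potential.

We use the familiar device of choosing the wave first. If $R>0$ and $\nabla\cdot(R^{2}\nabla S)=0$, then for any real $k$ the function $\psi=Re^{ikS}$ satisfies $\hat{H}\psi=0$ with
\begin{equation}
V=\frac{\nabla^{2}R}{2R}-\frac{k^{2}}{2}|\nabla S|^{2}\ . \label{V}
\end{equation}
The velocity is $k\nabla S$. Since $k>0$ only rescales time, we compute transit times with the velocity $\nabla S$. The difficulty is to keep (\ref{V}) bounded at the walls, where $R$ vanishes.

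We build the duct from planar elements. Near each end, an element is a straight strip $0<x<a$ with axial coordinate $z$, carrying the standard wave
\begin{equation}
R=\sqrt{2/a}\,\sin(\pi x/a)\ ,\qquad S=z+\mathrm{const.} \label{std}
\end{equation}
A trajectory is labelled by its `flux coordinate', the fraction of the current passing between it and the wall $x=0$. For (\ref{std}) this is $\Theta(x/a)$, where
\begin{equation}
\Theta(u)=u-\frac{\sin2\pi u}{2\pi}\ ,\qquad\Theta^{\prime}(u)=2\sin^{2}\pi u\ .
\end{equation}
The inverse of $\Theta$ on $[0,1]$ is H\"{o}lder continuous with exponent $1/3$.

\subsection{Channels}

By a channel we mean a smoothly embedded closed rectangle in the plane that is straight near both ends. It may bend, shift sideways or change width. Take a smooth function $u_{0}$ that rises with positive derivative from $0$ to $1$ along each transverse segment, and equals $x/a$ near the ends.

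We first correct $u_{0}$ to a function $u$ with the same properties and with
\begin{equation}
\nabla^{2}u=0\quad\text{on both walls.} \label{wall}
\end{equation}
Let $\zeta(s)$ be smooth, equal to $s^{2}/2$ near $0$ and zero for $s\geq1$. On each transverse segment let $h$ be the value of $-\nabla^{2}u_{0}/|\nabla u_{0}|^{2}$ at the wall $u_{0}=0$. Adding $\delta^{2}h\,\zeta(u_{0}/\delta)$ to $u_{0}$ gives (\ref{wall}) on that wall, and changes the gradient only by $O(\delta)$. We take $\delta$ small and treat the other wall likewise. Nothing is changed on segments where (\ref{wall}) already holds.

The gradient lines of $u$ run from wall to wall and smoothly foliate the channel. Let $S$ be constant on each line, and equal to the arc length along the wall $u=0$ at its foot. Then $S$ is smooth, $\nabla S\neq0$, and $\nabla S\cdot\nabla u=0$. Set
\begin{equation}
R=\sqrt{2}\,B\sin\pi u\ ,\qquad B^{2}=|\nabla u|/|\nabla S|\ . \label{Rchan}
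\end{equation}
This reduces to (\ref{std}) near the ends. The current $R^{2}\nabla S$ is $\nabla\Theta(u)$ turned through a right angle. It is therefore conserved, and the flux coordinate $\Theta(u)$ is constant on trajectories.

Similarly $B^{-2}\nabla u$ is $\nabla S$ turned through a right angle, so its divergence vanishes and $2\nabla B\cdot\nabla u=B\nabla^{2}u$. Hence
\begin{equation}
\frac{\nabla^{2}R}{R}=\frac{\nabla^{2}B}{B}-\pi^{2}|\nabla u|^{2}+2\pi\cot(\pi u)\,\nabla^{2}u\ ,
\end{equation}
which is bounded by (\ref{wall}). All this remains true if $S$ is replaced by a smooth function of $S$ whose derivative is positive, and equal to $1$ near the ends.

\subsection{Adjustable bends}

The last remark supplies our parameters. Take three right-angle bends of width $2$, labelled $j=0,1,2$, each containing an annular sector $r_{-}\leq r\leq r_{+}$ with polar coordinates $(r,\varphi)$. In the $j$th sector define $u(r)$ by
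\begin{equation}
r^{2}=r_{-}^{2}(r_{+}/r_{-})^{2u}+\kappa\left[  \Theta(u)^{j+1}-\Theta(u)\right]  \ , \label{bend}
\end{equation}
with $\kappa>0$ so small that $dr/du>0$. For $j=0$ we have $u\propto\ln(r/r_{-})$, which is harmonic. The square bracket vanishes to third order at both walls, so (\ref{wall}) holds for each $j$. Outside the sector we interpolate to the linear profile and apply the correction of Section 3.1.

Within the sector $S=S(\varphi)$ and the trajectories are circular arcs, with transit time $r^{2}\int d\varphi/S^{\prime}(\varphi)$. We now relabel $S$ by adding to $1/S^{\prime}$ a fixed smooth non-negative bump of unit integral, supported inside the sector, multiplied by $\lambda_{j}>0$. The amplitude is again given by (\ref{Rchan}). The paths are unchanged, while the transit time increases by exactly $\lambda_{j}r^{2}$.

\subsection{The knife edge}

To divide the current we use the strip $|x|<1$, $|z|\leq3$, with a thin wall along $x=0$, $z\geq0$. Here $r=\sqrt{x^{2}+z^{2}}$. Near the edge there is an exact solution,
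\begin{equation}
R^{2}=r-z\ ,\qquad S=2z+r\ ,\qquad\chi_{0}=x(r-z)\ , \label{edge}
\end{equation}
for which differentiation gives $R^{2}\nabla S=(-\partial_{z}\chi_{0},\partial_{x}\chi_{0})$. The amplitude $R=\sqrt{2}\operatorname{Im}\sqrt{z+ix}$ is harmonic off the wall, and $1\leq\partial_{z}S\leq|\nabla S|\leq3$. Thus the potential is bounded and the flow has no stagnation point.

We must join (\ref{edge}) to the standard waves. We work on $0\leq x\leq1$ and afterwards extend $R$ and $S$ evenly in $x$. Let $\zeta_{1}(x)\in\lbrack0,1]$ be smooth, equal to $1$ for $x\leq1/3$ and to $0$ for $x\geq2/3$. Put
\begin{equation}
w_{0}=c_{0}\,\zeta_{1}\,\partial_{x}\chi_{0}+N(z)(1-\zeta_{1})\cos^{2}(\pi x/2)\ ,
\end{equation}
where $N(z)$ is fixed by $\int_{0}^{1}w_{0}\,dx=1/2$. Since $\int\zeta_{1}\partial_{x}\chi_{0}\,dx=-\int\zeta_{1}^{\prime}\chi_{0}\,dx$, the function $N$ is smooth, and it is positive for small $c_{0}>0$. Define
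\[
w=\cos^{2}(\pi x/2)\ \ (z\leq-2)\ ,\qquad w=w_{0}\ \ (|z|\leq1)\ ,\qquad w=\sin^{2}\pi x\ \ (z\geq2)\ ,
\]
with smooth $z$-dependent convex combinations in between. Let $\chi=\int_{0}^{x}w\,dx^{\prime}$.

From
\[
\partial_{x}\chi_{0}=(r-z)(2+z/r)=\frac{x^{2}(2+z/r)}{r+z}
\]
we read off three facts. First, $w\geq cx^{2}(1-x)^{2}$. Second, near the open axis $x=0$, $z<0$, the function $w$ is smooth, positive and even in $x$. Third, near any wall point other than the edge, $w$ is $n^{2}$ times a smooth positive function even in $n$, where $n$ is the distance to the wall.

Let $S$ be constant on the curves
\begin{equation}
dz/dx=\partial_{z}\chi/\partial_{x}\chi\ .
\end{equation}
Away from the origin this slope is smooth up to the boundary, odd about $x=0$ and about $x=1$, and zero for $|z|\geq2$. Near the origin it equals $-x/(2r+z)$, and the curves are the level sets of $2z+r$. Each point therefore lies on exactly one curve, which extends to $x=0$.

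We prescribe $S(0,z)=2z+|z|$ for $z\leq1$, continued smoothly with positive derivative and with unit derivative for $z\geq2$. Then $S=2z+r$ near the origin. Elsewhere, by smooth dependence on initial data, $S$ is smooth with $\partial_{z}S>0$, and it is even about $x=0$ and $x=1$. Finally we set
\begin{equation}
R^{2}=w/\partial_{z}S\ ,
\end{equation}
so that $R^{2}\nabla S=(-\partial_{z}\chi,\partial_{x}\chi)$ is conserved.

Near the edge $R=\sqrt{c_{0}(r-z)}$, so $\nabla^{2}R=0$ and $|\nabla R|^{2}=O(1/r)$ is integrable. Near other wall points $R$ is $n$ times a smooth positive even function, so $\nabla^{2}R=O(n)$. Thus (\ref{V}) is bounded throughout. We also have
\begin{equation}
\partial_{z}S\geq c\ ,\qquad|\nabla S|\leq C\ ,\qquad|\nabla\nabla S|\leq C/r\ . \label{Sbounds}
\end{equation}

A standard wave of width $2$ enters this element. Two standard waves of width $1$ leave it, each multiplied by $1/\sqrt{2}$. A trajectory with flux coordinate $\xi\neq1/2$ enters branch $e=\lfloor2\xi\rfloor$, where its flux coordinate is $2\xi-e$. Reversing the signs of $z$ and $S$ gives an element that merges two branches.

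\subsection{The closed circuit}

Consider first $d=3$. A planar element acting on one transverse coordinate is multiplied by the standard amplitude (\ref{std}) in the other. We start with the cross-section $|x|<1$, $|y|<1/2$ and flux coordinates $(\xi,\eta)$. A `stage' consists of four steps.

\begin{enumerate}
\item A knife edge at $x=0$ divides the duct.

\item Two channels shift the right branch by $1/2$ in $y$ and then by $-1/2$ in $x$. The left branch is its image under $(x,y)\rightarrow(-x,-y)$. The branches are kept apart first by the sign of $x$ and then by the sign of $y$.

\item A reversed knife edge at $y=0$ merges them into the duct $|x|<1/2$, $|y|<1$.

\item Two channels restore the original cross-section.
\end{enumerate}

By symmetry $S$ increases equally along the two branches, so the phases match at the merger. Channels preserve flux coordinates. The stage therefore effects the baker's map
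\begin{equation}
(\xi,\eta)\longrightarrow\left(  2\xi-e,\ \tfrac{1}{2}(\eta+e)\right)  \ ,\qquad e=\lfloor2\xi\rfloor\ . \label{baker}
\end{equation}
For $d>3$ we have transverse coordinates $x,y_{1},...,y_{d-2}$, and we apply one stage to each pair $(x,y_{l})$ in turn.

We close the duct into a large rectangular loop in the $xz$-plane, using straight sections and four right-angle bends, three of which are those of Section 3.2. This defines $\Omega$. The increase $\ell$ of $S$ around the loop is the same for every route, and we take $k=2\pi/\ell$.

Then $\psi=Re^{ikS}$, once normalised, is single-valued, smooth and nonzero in $\Omega$. It tends to zero at $\partial\Omega$ and has a square-integrable gradient, so it belongs to the form domain $H_{0}^{1}(\Omega)$ of the Dirichlet Hamiltonian. Since $V$ is bounded and $\hat{H}\psi=0$, it is an eigenfunction. Writing $D(q)$ for the distance to $\partial\Omega$, the local forms of $R$ show that $|\psi|^{2}$ is Lipschitz on $\mathbb{R}^{d}$ and that
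\begin{equation}
|\psi|^{2}\geq cD^{2d-2}\ \ \text{in }\Omega\ ,\qquad\operatorname{vol}\{D<h\}\leq Ch\quad(h\leq1)\ . \label{lower}
\end{equation}

\subsection{Symbolic description of the trajectories}

Place a reference section just after the last stage, before the bends. On each lap a trajectory makes $d-2$ binary choices, which we read as the binary digits of a symbol $p_{i}\in\{0,...,M-1\}$, where $M=2^{d-2}$. By (\ref{baker}), the flux coordinates on the section are determined by the sequence $p=(p_{i})_{i\in\mathbb{Z}}$:
\begin{equation}
\xi=\sum_{i\geq0}p_{i}M^{-i-1}\ ,\qquad\eta_{l}=\sum_{i\geq1}(l\text{th digit of }p_{-i})\,2^{-i}\ .
\end{equation}
The return map is the left shift $\sigma$. The flux through the section is uniform in $(\xi,\eta_{l})$, so under this measure the symbols are independent and uniform. We denote the corresponding average by $\mathbb{E}$.

Only trajectories with a dyadic flux coordinate can strike an edge, and these have measure zero. We define them by continuity within the branches that $p$ specifies. Let $Q(p,t)$ be the trajectory and $T(p)>0$ its lap time, so that $Q(p,t+T(p))=Q(\sigma p,t)$. By conservation of the current, the Born measure $d\mu=|\psi|^{2}dq$ is given by
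\begin{equation}
\int f\,d\mu=\frac{1}{\bar{T}}\,\mathbb{E}\int_{0}^{T(p)}f(Q(p,t))\,dt\ ,\qquad\bar{T}=\mathbb{E}\,T\ . \label{susp}
\end{equation}

A function of $p$ is called H\"{o}lder if, for some $\theta<1$, it varies by at most $C\theta^{n}$ among sequences that agree for $|i|<n$. We claim that $T$ is H\"{o}lder, and that $Q(\cdot,t)$ is H\"{o}lder uniformly on bounded time intervals.

Consider two trajectories on the same route, with flux coordinates differing by $\delta$. In a channel the flow is smooth, and the entry points differ by $O(\delta^{1/3})$. In a dividing or merging element, the bound $w\geq cx^{2}(1-x)^{2}$ shows that the positions at equal $z$ differ by $O(\delta^{1/3})$. By (\ref{Sbounds}), the times $\int dz/\partial_{z}S$ taken to reach a given $z$ differ by at most
\[
C\int_{-3}^{3}\min(1,\delta^{1/3}/|z|)\,dz\leq C\delta^{1/6}\ .
\]
There are finitely many elements and the speed is bounded, so the claim follows.

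Finally, by (\ref{bend}), the lap time depends on the parameters through
\begin{equation}
T=T_{\ast}+(\lambda_{0}+\lambda_{1}+\lambda_{2})\,U(\xi)+\kappa\lambda_{1}(\xi^{2}-\xi)+\kappa\lambda_{2}(\xi^{3}-\xi)\ , \label{lap}
\end{equation}
where $T_{\ast}(p)$ and $U(\xi)=r_{-}^{2}(r_{+}/r_{-})^{2\Theta^{-1}(\xi)}$ are H\"{o}lder and independent of $\lambda$.

\section{An exponential approach to equilibrium?}

The baker's map mixes the cross-section. That is not enough: if every lap took the same time, a bunch of particles would circulate as a bunch for ever. We need the lap times to disperse.

We follow the general strategy of Pollicott (1985) and Dolgopyat (1998a). The standard theorems on exponential mixing assume a smooth flow, a differentiable return time, or a contact structure (Avila, Gou\"{e}zel, and Yoccoz 2006; Baladi and Liverani 2012; Tsujii and Zhang 2023). Because of the walls we know only that $T$ is H\"{o}lder. For such flows Dolgopyat (1998b) showed that decay faster than any power is prevalent. To obtain exponential decay we average over the parameters, in the spirit of Kaufman's (1968) method for projections.

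\subsection{Dispersion of lap times}

Write $p=(\alpha,\omega)$, with past $\alpha_{i}=p_{-i}$ ($i\geq1$) and future $\omega=(p_{0},p_{1},...)$. The `temporal distance' of a H\"{o}lder function $T$ is
\begin{equation}
\Delta_{T}=\sum_{j\in\mathbb{Z}}\left[  T\sigma^{j}(\alpha,\omega)-T\sigma^{j}(\alpha,\omega^{\prime})-T\sigma^{j}(\alpha^{\prime},\omega)+T\sigma^{j}(\alpha^{\prime},\omega^{\prime})\right]  \ . \label{Delta}
\end{equation}
The $j$th term is $O(\theta^{|j|})$. Thus $\Delta_{T}$ is bounded and linear in $T$, and it vanishes if $T=h-h\circ\sigma$ with $h$ H\"{o}lder. We take $\alpha,\alpha^{\prime},\omega,\omega^{\prime}$ to be independent, and consider the condition\footnote{For related links between temporal distance and Fourier decay see Leclerc (2025).}
\begin{equation}
\left\vert \mathbb{E}\,e^{ib\Delta_{T}}\right\vert \leq C|b|^{-1/16}\qquad(|b|\geq1)\ . \label{decay}
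\end{equation}

\medskip

\noindent\textbf{Lemma 1.} \textit{For any real H\"{o}lder $T_{0}$, the function $T=T_{0}+\nu_{1}\xi^{2}+\nu_{2}\xi^{3}$ satisfies (\ref{decay}) for almost every $\nu\in\mathbb{R}^{2}$, with $C$ depending on $\nu$.}

\medskip

\noindent\textit{Proof.} For a function of $\xi$, only negative shifts contribute to (\ref{Delta}). For $j\geq1$,
\[
\xi\circ\sigma^{-j}=c_{j}+M^{-j}\xi\ ,\qquad c_{j}=\sum_{i=1}^{j}\alpha_{i}M^{i-j-1}\ .
\]
Expanding the square and the cube gives
\begin{equation}
Y\equiv(\Delta_{\xi^{2}},\Delta_{\xi^{3}})=(\xi-\xi^{\prime})\left(  2A_{1},\ 3A_{2}(\xi+\xi^{\prime})+A_{3}\right)  \ ,
\end{equation}
where $A_{3}$ depends only on $\alpha,\alpha^{\prime}$, and for $l=1,2$
\[
A_{l}=\sum_{j\geq1}M^{-lj}(c_{j}-c_{j}^{\prime})=\frac{1}{M-M^{-l}}\sum_{i\geq1}(\alpha_{i}-\alpha_{i}^{\prime})M^{-li}\ .
\]
Both $A_{1}$ and $\xi-\xi^{\prime}$ are multiples of a difference of independent uniform variables, and so have bounded densities. If $\alpha$ and $\alpha^{\prime}$ first differ at index $i$, then $|A_{2}|\geq cM^{-2i}$. Hence $|A_{2}|<\delta$ has probability at most $C\delta^{1/2}$.

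For $b\geq1$ let $\mathcal{G}$ be the event that $|A_{1}|$, $|A_{2}|$ and $|\xi-\xi^{\prime}|$ are all at least $b^{-1/8}$. Its complement has probability at most $Cb^{-1/16}$. On $\mathcal{G}$, for fixed pasts, the map $(\xi,\xi^{\prime})\rightarrow Y$ is injective, with Jacobian $12|A_{1}A_{2}(\xi-\xi^{\prime})|\geq b^{-3/8}$. Therefore
\[
I_{b}(\nu)\equiv\mathbb{E}\left[  1_{\mathcal{G}}\,e^{ib\Delta_{T}}\right]  =\int d^{2}Y\ m(Y)\,e^{ib\nu\cdot Y}\ ,
\]
where the complex density $m$ absorbs the factor $e^{ib\Delta_{T_{0}}}$, is independent of $\nu$, and satisfies $|m|\leq b^{3/8}$ and $\int|m|\leq1$. By Plancherel's theorem,
\[
\int d^{2}\nu\ |I_{b}(\nu)|^{2}=(2\pi/b)^{2}\int|m|^{2}\leq4\pi^{2}b^{-13/8}\ .
\]
The set where $|I_{b}|>b^{-1/16}$ thus has area at most $4\pi^{2}b^{-3/2}$.

These areas are summable along $b_{n}=n^{3/4}$. By the Borel--Cantelli lemma, for almost every $\nu$ the bound (\ref{decay}) holds at all the $b_{n}$. It extends to all $b\geq1$, because $\mathbb{E}\,e^{ib\Delta_{T}}$ is Lipschitz in $b$ and $b_{n+1}-b_{n}\leq b_{n}^{-1/3}$. Negative $b$ follow by conjugation. $\square$

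\medskip

We apply the lemma to (\ref{lap}) at each fixed value of $\lambda_{0}+\lambda_{1}+\lambda_{2}$. Terms linear in $\xi$ do not matter, since $\Delta_{\xi}=0$. By Fubini's theorem, (\ref{decay}) holds for almost every $\lambda$. From now on we fix such a $\lambda$.

\subsection{Decay of correlations}

Let $\Phi_{t}$ be the de Broglie flow of $\psi$.

\medskip

\noindent\textbf{Lemma 2.} \textit{There are $C,\gamma>0$ such that, for all Lipschitz $f$ and $g$,}
\begin{equation}
\left\vert \int f\,(g\circ\Phi_{t})\,d\mu-\int f\,d\mu\int g\,d\mu\right\vert \leq C\|f\|_{L}\|g\|_{L}\,e^{-\gamma|t|}\ . \label{mix}
\end{equation}

\noindent\textit{Proof.} We may take $\|f\|_{L}=\|g\|_{L}=1$. We may also take $t>0$, since reversing $t$ exchanges $f$ and $g$. Put $F=f\circ Q$ and $G=g\circ Q$.

\medskip

\textit{Step 1. Removing the past from $T$.} By Sinai's lemma, any H\"{o}lder $T$ can be written as $T^{+}+h-h\circ\sigma$, where $T^{+}$ and $h$ are H\"{o}lder and $T^{+}$ depends only on $\omega$ (Parry and Pollicott 1990, Proposition 1.2). Replacing $T^{+}$ by its average over sufficiently many shifts, and adjusting $h$, we may assume $T^{+}>0$. The change of time origin $Q(p,t)\rightarrow Q(p,t+h(p))$ replaces $T$ by $T^{+}$. It preserves (\ref{susp}), the H\"{o}lder property of $Q$, and $\Delta_{T}$. So we assume $T=T(\omega)$, and write $T_{n}=\sum_{j=0}^{n-1}T\circ\sigma^{j}$.

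\medskip

\textit{Step 2. High frequencies.} On functions of $\omega$ define the transfer operator
\[
(L_{s}\phi)(\omega)=\frac{1}{M}\sum_{e=0}^{M-1}\exp[-sT(e\omega)]\,\phi(e\omega)\ ,
\]
where $e\omega$ is $\omega$ preceded by the symbol $e$. Let $|\phi|_{\theta}$ be the least constant such that $\phi$ varies by at most $|\phi|_{\theta}\theta^{n}$ when the first $n\geq0$ symbols are fixed. We choose $\theta<1$ large enough to serve for both $T$ and $Q$. Comparing preimages term by term gives, for real $b$,
\begin{equation}
|L_{ib}^{n}\phi|_{\theta}\leq C|b|\,\|\phi\|_{\infty}+\theta^{n}|\phi|_{\theta}\ ,\qquad\|L_{ib}^{n}\phi\|_{\infty}\leq\mathbb{E}|\phi|+\theta^{n}|\phi|_{\theta}\ . \label{LY}
\end{equation}
Also $L_{ib}$ does not increase $\|\phi\|_{\infty}$.

For $|b|\geq2$ let $\|\phi\|_{b}=\max(\|\phi\|_{\infty},|\phi|_{\theta}/|b|)$, and let $n$ be the least integer with $\theta^{n}\leq b^{-2}$. Suppose $\|\phi\|_{b}\leq1$. Then, to within $1/|b|$,
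\[
(L_{ib}^{n}\phi)(\omega)=\mathbb{E}_{\alpha}[W(\alpha,\omega)\phi_{\ast}(\alpha)]\ ,\qquad W=\exp[-ibT_{n}(\alpha_{n}...\alpha_{1}\omega)]\ ,
\]
where $\phi_{\ast}(\alpha)=\phi(\alpha_{n}...\alpha_{1}\omega_{\ast})$ for some fixed $\omega_{\ast}$. Expanding the square and using the Cauchy--Schwarz inequality,
\begin{align*}
\left(  \mathbb{E}_{\omega}|\mathbb{E}_{\alpha}W\phi_{\ast}|^{2}\right)  ^{2} &  \leq\mathbb{E}_{\alpha,\alpha^{\prime}}\left\vert \mathbb{E}_{\omega}W(\alpha,\omega)\overline{W(\alpha^{\prime},\omega)}\right\vert ^{2}\\
&  =\mathbb{E}\,e^{-ib\Delta_{T}}+O(|b|\theta^{n})\ .
\end{align*}
The last equality holds because the product of four factors $W$ reproduces the terms $-n\leq j<0$ of (\ref{Delta}).

By (\ref{decay}) we obtain $\mathbb{E}|L_{ib}^{n}\phi|\leq C|b|^{-1/64}$. The inequalities (\ref{LY}) then give $\|L_{ib}^{2n}\phi\|_{\infty}\leq C|b|^{-1/64}$, and after $n$ more steps
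\begin{equation}
\|L_{ib}^{3n}\|_{b}\leq C|b|^{-1/64}\ . \label{contr}
\end{equation}

We must move off the imaginary axis. Keep $n$ and the norm fixed, and consider the disc $|s-ib|\leq1$. The same argument gives (\ref{contr}) along its vertical diameter. Throughout the disc $\|L_{s}\|_{b}\leq C$, so that $\|L_{s}^{j}\|_{b}\leq|b|^{A}$ for $j\leq3n$, with $A$ independent of $b$.

The function $\ln\|L_{s}^{3n}\|_{b}$ is subharmonic. In either half-disc, the harmonic measure of the semicircle as seen from $a+ib$ is $O(|a|)$. Hence there are $a_{0},b_{0}>0$ such that $\|L_{a+ib}^{3n}\|_{b}\leq1/2$ for $|a|\leq a_{0}$ and $|b|\geq b_{0}$. Summing the geometric series, $(1-L_{s})^{-1}$ exists in this region, and its H\"{o}lder operator norm is bounded by a fixed power of $|b|$.

\medskip

\textit{Step 3. Low frequencies.} We use two standard facts (Parry and Pollicott 1990, Theorems 2.2 and 4.5). First, $L_{0}$ has the simple eigenvalue $1$, with projection $\mathbb{E}$, and the rest of its spectrum lies in a smaller disc. Second, $L_{ib}$ has spectral radius less than $1$ unless $e^{-ibT}$ is a constant multiple of $(\phi\circ\sigma)/\phi$ for some continuous $\phi$ of modulus one.

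In the exceptional case the product over $j$ telescopes, giving $e^{ib\Delta_{T}}\equiv1$. The same then holds for all integer multiples of $b$, which contradicts (\ref{decay}) unless $b=0$. Near $s=0$, perturbation theory gives the leading eigenvalue $1-s\bar{T}+O(s^{2})$. By compactness we may therefore shrink $a_{0}$ so that $(1-L_{s})^{-1}$ is analytic in the whole strip $|\operatorname{Re}s|\leq a_{0}$, apart from a simple pole at $0$ with residue $\mathbb{E}/\bar{T}$.

\medskip

\textit{Step 4. Correlations.} Let $\Gamma(t)=\int f\,(g\circ\Phi_{t})\,d\mu$. This is Lipschitz in $t$, and it is unchanged if both $F$ and $G$ are advanced by a time $t_{1}>0$. Fix a past $\alpha_{\ast}$ and put
\[
\tilde{F}(\omega,u)=F((\alpha_{\ast},\omega),u+t_{1})\qquad(0\leq u<T(\omega))\ ,
\]
with $\tilde{F}=0$ for other $u$, and similarly for $\tilde{G}$.

The number of laps in time $t_{1}$ is comparable to $t_{1}$. The relation $Q(p,u+T_{n})=Q(\sigma^{n}p,u)$ then shows that fixing the past introduces an error of at most $Ce^{-ct_{1}}$. It also shows that
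\[
F_{s}(\omega)=\int_{0}^{T(\omega)}e^{su}\tilde{F}(\omega,u)\,du
\]
has H\"{o}lder norm at most $Ce^{Ct_{1}}$, uniformly in the strip. We define $G_{s}$ likewise.

For $t\geq0$, then, $\Gamma(t)$ lies within $Ce^{-ct_{1}}$ of
\[
\tilde{\Gamma}(t)=\frac{1}{\bar{T}}\sum_{n\geq0}\mathbb{E}\int\tilde{F}(\omega,u)\,\tilde{G}(\sigma^{n}\omega,u+t-T_{n}(\omega))\,du\ .
\]
For $\operatorname{Re}s>0$ its Laplace transform is
\[
\int_{0}^{\infty}e^{-st}\tilde{\Gamma}(t)\,dt=J(s)+\frac{1}{\bar{T}}\,\mathbb{E}\left[  G_{-s}\,L_{s}(1-L_{s})^{-1}F_{s}\right]  \ ,
\]
where $J$, from the term $n=0$, is entire and bounded in the strip. By Steps 2 and 3 the transform continues across the strip with polynomial growth. Its only pole is at $0$, with residue $\mathbb{E}F_{0}\,\mathbb{E}G_{0}/\bar{T}^{2}$, and this lies within $Ce^{-ct_{1}}$ of $\int f\,d\mu\int g\,d\mu$.

Convolve $\tilde{\Gamma}$ with a smooth probability density rescaled to have support in $[0,e^{-t_{1}}]$. The transform is multiplied by a factor that equals $1$ at $s=0$ and decays faster than any power of $e^{-t_{1}}|s|$. We may then move the inversion contour to $\operatorname{Re}s=-a_{0}$. The same convolution changes $\Gamma$ by $O(e^{-t_{1}})$. Thus, for $t\geq1$,
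\[
\left\vert \Gamma(t)-\int f\,d\mu\int g\,d\mu\right\vert \leq Ce^{-ct_{1}}+Ce^{Ct_{1}-a_{0}t}\ .
\]
Taking $t_{1}$ to be a small multiple of $t$ proves (\ref{mix}). $\square$

\subsection{Decay of the $H$-function}

We can now prove Theorem 1. Lipschitz functions are dense in $L^{2}(\mu)$, so by Lemma 2 the correlation in (\ref{mix}) tends to zero for all $f,g\in L^{2}(\mu)$. For bounded $g$ this extends to $f=\rho_{0}/|\psi|^{2}\in L^{1}(\mu)$, which is (\ref{weak}). A grid has finitely many cells, so part (a) follows.

For part (b), let $\rho^{h}$ be $\rho_{0}$ mollified on a scale $h\leq1$, and put $f=\rho^{h}/\max(|\psi|^{2},h)$. Then $f\leq K/h$ and $\|f\|_{L}\leq CK/h^{2}$. By (\ref{reg}) and (\ref{lower}),
\[
\int dq\ \left\vert f|\psi|^{2}-\rho_{0}\right\vert \leq CKh^{\beta^{\prime}}\ ,\qquad\beta^{\prime}=\min\left(  \beta,\frac{1}{2d-2}\right)  \ ,
\]
and this distance is preserved by the flow.

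Approximate the indicator of a grid cube by a function $0\leq g\leq1$ with a boundary layer of width $h^{2}$, so that $\|g\|_{L}\leq C/h^{2}$. The layer carries weight at most $CKh$ in the evolved density $(f\circ\Phi_{-t})|\psi|^{2}$. Lemma 2 therefore gives
\[
|P_{i}(t)-\mu_{i}|\leq CK\left(  h^{\beta^{\prime}}+h^{-4}e^{-\gamma|t|}\right)  \ .
\]
We choose $h=e^{-\gamma|t|/(4+\beta^{\prime})}$ and define $\tau=2(4+\beta^{\prime})/(\gamma\beta^{\prime})$. There are $O(\varepsilon^{-d})$ cells, so
\begin{equation}
\sum_{i}|P_{i}-\mu_{i}|\leq CK\varepsilon^{-d}e^{-2|t|/\tau}\ . \label{L1}
\end{equation}

Cells cut by a wall can have very small $\mu_{i}$, so one more step is needed. Put $x_{i}=P_{i}/\mu_{i}$ and $a=1/(2d)$. Jensen's inequality, the conservation of $\rho/|\psi|^{2}$, and (\ref{lower}) give
\[
\sum_{i}\mu_{i}x_{i}^{1+a}\leq\int\left(  \frac{\rho_{0}}{|\psi|^{2}}\right)  ^{1+a}d\mu\leq K^{1+a}\int_{\Omega}dq\ |\psi|^{-2a}\leq CK^{1+a}\ .
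\]
Since $\Lambda(x)\leq C|x-1|^{1+a/2}$ for $x\geq0$, the Cauchy--Schwarz inequality yields
\[
\bar{H}\leq C\left(  \sum_{i}\mu_{i}|x_{i}-1|\right)  ^{1/2}\left(  \sum_{i}\mu_{i}|x_{i}-1|^{1+a}\right)  ^{1/2}\ .
\]
Together with (\ref{L1}) this gives (\ref{main}), and Theorem 1 is proved. $\square$

\section{Too special a physics?}

\subsection{Imperfect preparation}

It might be objected that no potential and no eigenstate can be prepared exactly. A perturbed wave will be a time-dependent superposition, possibly with moving nodes. Even so, the decay persists for a time.

\medskip

\noindent\textbf{Theorem 2.} \textit{Let $V$ and $\psi$ be as above, with $\lambda$ satisfying (\ref{decay}). There are $C,c,\tau^{\prime}>0$ with the following property. Let $V^{\prime}$ be any real static potential with $|V^{\prime}-V|\leq\delta<1$. Let $\psi_{t}^{\prime}$ evolve under $V^{\prime}$ from any normalised $\psi_{0}^{\prime}\in H_{0}^{1}(\Omega)$ with $\|\psi_{0}^{\prime}-\psi\|_{H^{1}}\leq\delta$. For an ensemble guided by $\psi^{\prime}$, with $\rho_{0}=f|\psi_{0}^{\prime}|^{2}$ and $\|f\|_{L}\leq K$, the $H$-function relative to $|\psi_{t}^{\prime}|^{2}$ satisfies}
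\begin{equation}
\bar{H}(t)\leq CK^{2}\varepsilon^{-d}e^{-t/\tau^{\prime}}\qquad\text{for }0\leq t\leq c\ln(1/\delta)\ .
\end{equation}

Thus $\bar{H}$ falls to a positive power of the error. By `guided' we require only that $\rho_{t}$ is a weak solution of the continuity equation, for the velocity $v^{\prime}$ of $\psi^{\prime}$, with $0\leq\rho_{t}\leq K|\psi_{t}^{\prime}|^{2}$. The latter bound expresses the conservation of $\rho/|\psi^{\prime}|^{2}$.

\medskip

\noindent\textit{Proof.} Duhamel's formula gives $\|\psi_{t}^{\prime}-\psi\|_{2}\leq\delta(1+t)$. Since $\hat{H}\psi=0$ and the perturbed energy is conserved,
\[
\langle\psi_{t}^{\prime}-\psi|\hat{H}|\psi_{t}^{\prime}-\psi\rangle=\langle\psi_{t}^{\prime}|\hat{H}|\psi_{t}^{\prime}\rangle\leq C\delta\ .
\]
Hence $\|\psi_{t}^{\prime}-\psi\|_{H^{1}}\leq C\delta^{1/2}(1+t)$. The Born densities and currents of the two waves obey the same bound in $L^{1}$. Because $v$ is bounded,
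\begin{equation}
\int dq\ \rho_{t}\,|v^{\prime}-v|\leq K\int dq\ |\psi_{t}^{\prime}|^{2}|v^{\prime}-v|\leq CK\delta^{1/2}(1+t)\ . \label{verr}
\end{equation}

Consider an unperturbed trajectory that stays at least a distance $h\leq1$ from the walls. Over one lap, (\ref{Sbounds}) gives $\int|\nabla v|\,dt\leq C\ln(2/h)$. By Gr\"{o}nwall's inequality, the derivatives of the flow over any part of a lap, and of the time needed to reach the reference section, are at most $Ch^{-C}$. So are the derivatives of the change to and from flux coordinates on that section. In those coordinates $n$ laps have derivative at most $M^{n}$. By the chain rule, the flow over a time $t$ has derivative at most $Ce^{Ct}h^{-C}$.

Fix $t$ and a Lipschitz function $g$. For each unperturbed trajectory let $D_{\min}$ be its least distance from the walls during $[0,t]$. Define $G(q,t^{\prime})$ to be constant along that trajectory, with value $g(q(t))\,\zeta_{2}(D_{\min}/h)$, where $\zeta_{2}$ rises linearly from $0$ to $1$ on $[1,2]$ and is constant elsewhere. Then $G$ is Lipschitz, vanishes near the walls, and satisfies $\partial_{t^{\prime}}G+v\cdot\nabla G=0$. The continuity equation and (\ref{verr}) give
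\[
\left\vert \left[  \int dq\ G\rho\right]  _{0}^{t}\right\vert =\left\vert \int_{0}^{t}dt^{\prime}\int dq\ \rho\,(v^{\prime}-v)\cdot\nabla G\right\vert \leq CK\|g\|_{L}\,\delta^{1/2}e^{Ct}h^{-C}\ .
\]

A trajectory with $D_{\min}<2h$ spends a time at least $ch$, during $[-1,t+1]$, in the region $D<3h$. That region has Born weight $O(h^{2})$, so such trajectories have weight at most $C(1+t)h$. Removing the cutoff, and replacing $|\psi^{\prime}|^{2}$ by $|\psi|^{2}$, we find
\[
\left\vert \int dq\ g\rho_{t}-\int f\,(g\circ\Phi_{t})\,d\mu\right\vert \leq CK\|g\|_{L}\left[  (1+t)h+\delta^{1/2}e^{Ct}h^{-C}\right]  \ .
\]
Take $h=e^{-t}$. For $t\leq c\ln(1/\delta)$ with $c$ small, the bracket is $O(e^{-t/2})$. Since $\int f\,d\mu=1+O(K\delta)$, Lemma 2 gives
\[
\left\vert \int dq\ g\,(\rho_{t}-|\psi_{t}^{\prime}|^{2})\right\vert \leq CK\|g\|_{L}\,e^{-2t/\tau^{\prime}}\ ,\qquad2/\tau^{\prime}=\min(\gamma,1/2)\ .
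\]
Approximating each cell with a boundary layer of width $e^{-t/\tau^{\prime}}$, we obtain $|P_{i}-\mu_{i}|\leq CKe^{-t/\tau^{\prime}}$, where $\mu_{i}$ now refers to $|\psi_{t}^{\prime}|^{2}$. Normalisation forces $K\geq1$, so $\Lambda(x)\leq(x-1)^{2}\leq K|x-1|$ for $0\leq x\leq K$. Summing over cells completes the proof. $\square$

\subsection{Reversibility. Status of the Born rule}

It is often said that time-reversal invariance forbids the relaxation of all initial states. But for the wave function of Theorem 1 every initial density does relax, in both directions of time. Reversibility excludes only a rate that is uniform over all densities. By (\ref{main}), we have $\bar{H}\leq H_{\ast}$ once
\begin{equation}
|t|\geq\tau\ln\left(  CK^{2}\varepsilon^{-d/2}/H_{\ast}\right)  \ .
\end{equation}
To postpone relaxation for a time $t$, the initial state must have a value of $K$ that is exponentially large in $t$. Similarly, an observer who wishes to keep nonequilibrium in view needs a resolution that improves exponentially with time.

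The conclusion extends beyond measurements of position. Suppose a fixed experiment begins at time $t$, with an independently prepared equilibrium apparatus. Given $q(t)$, an outcome has some probability $g(q(t))$. The function $g$ does not depend on $t$, because $\psi$ is stationary. By (\ref{weak}), the probability of the outcome tends to its quantum value.

Furthermore, a finite product of mixing flows is mixing. For any finite number of copies of the system, every joint density, however correlated, therefore tends in the sense of (\ref{weak}) to the product of Born densities. For these systems there is no need to single out $|\psi|^{2}$ as the initial measure, as is done in the typicality account (D\"{u}rr, Goldstein, and Zangh\`{\i} 1992). Absolute continuity suffices.

\subsection{Limits of the exponential law}

Theorem 1 is sharp in two respects.

First, the exponential in (\ref{main}) cannot be replaced by a function that decays faster than every exponential. The sequence alternating between $0$ and $M-1$ gives a periodic trajectory that avoids the walls. The flow near it is smooth, so an ensemble filling a ball of radius $ce^{-Ct}$ around one of its points remains localised up to time $t$. On a fixed fine grid we then have $\bar{H}(t)\geq c$, while $K$ is only exponentially large in $t$.

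Second, no stationary state in a bounded domain with bounded $V$ can satisfy (\ref{weak}) for all $\rho_{0}$ if $d\leq2$ (compare Goldstein and Struyve 2007). The current, extended by zero outside $\Omega$, is divergence-free on $\mathbb{R}^{d}$. If it vanishes, as it must for $d=1$, nothing moves. Otherwise $d=2$, and it has a non-constant, single-valued stream function $\chi$ that is conserved along trajectories. Restricting $|\psi|^{2}$ to a suitable set $\{\chi>\mathrm{const.}\}$ and normalising gives a stationary nonequilibrium density.

Nor does superposing many energy states guarantee an exponential law. Consider the two-dimensional oscillator of unit frequency, with
\[
\psi=\sum_{m+n\leq N}c_{mn}\,e^{-i(m+n+1)t}\phi_{m}(q_{1})\phi_{n}(q_{2})\ ,\qquad N\geq1\ .
\]
We take the customary initial density $\rho_{0}=\pi^{-1}e^{-r^{2}}$, where $r=|q|$, and a grid covering the whole plane.

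\medskip

\noindent\textbf{Proposition.} \textit{For every $N$, every $\varepsilon$, and almost every normalised choice of the $c_{mn}$, there are $C,c>0$ such that $\bar{H}(t)\geq c\exp(-Ct^{2/3})$ for all $t\geq0$.}

\medskip

\noindent\textit{Proof.} Write $\psi=\Pi\sqrt{\rho_{0}}$. Here $\Pi(q,t)$ is a polynomial in $q$ with bounded coefficients and leading part $e^{-i(N+1)t}\Pi_{N}(q)$. For almost all $c_{mn}$, the real and imaginary parts of the homogeneous polynomial $\Pi_{N}$ have nonzero resultant, so that $|\Pi_{N}|\geq cr^{N}$.

Beyond some radius $r_{0}$ we then have, uniformly in time, $|\Pi|^{2}\geq2$ and $\partial_{r}\Pi/\Pi=N/r+O(r^{-2})$. The term $N/r$ is real, so the radial velocity is $O(r^{-2})$ and $|d(r^{3})/dt|\leq C$. A trajectory found at time $t$ beyond $r_{t}=(r_{0}^{3}+Ct)^{1/3}$ must have started beyond $r_{0}$. Hence $\rho_{t}\leq|\psi_{t}|^{2}/2$ for $r\geq r_{t}$.

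Each cell in this region contributes at least $\mu_{i}\Lambda(1/2)$ to (\ref{Hbar}). These cells cover $r\geq r_{t}+2\varepsilon$, whose Born weight is at least $2\exp[-(r_{t}+2\varepsilon)^{2}]$. Therefore
\[
\bar{H}(t)\geq(1-\ln2)\exp\left[  -(r_{t}+2\varepsilon)^{2}\right]  \ .\qquad\square
\]

Slow radial drift far from the origin was studied by Underwood (2018). The proposition concerns this tail, and does not conflict with simulations that evaluate $\bar{H}$ in a finite window. Slow regions also obstruct mixing in viscous fluids, where no-slip walls prevent exponential decay (MacKay 2008). In our cavity the speed is bounded below, even at the walls and edges.

\section{Outlook}

We have shown that the Schr\"{o}dinger equation and de Broglie's law of motion can, by themselves, carry every initial density of an isolated system all the way to the Born rule. For the systems constructed here, the exponential decay suggested by simulations becomes a rigorous bound valid at all times, and the usual assumption of no fine-grained structure is unnecessary.

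The result has clear limits. The cavity, potential and wave function are specially designed, and for $d>3$ the interactions are not of pair form. The theorem holds for almost every setting of three parameters, but it certifies no particular setting and gives no numerical value for $\tau$. For perturbed systems we control only a finite interval of time. Whether complete relaxation occurs for generic superpositions in a plain box remains open, as does the corresponding question for fields in the early universe.

The argument of Section 4 uses little of the detailed geometry. It needs a Bernoulli return map, H\"{o}lder regularity, and some freedom in the return times. It may therefore apply to more natural systems, should these features be found in them.

\section{Bibliography}

Abraham, E., Colin, S. and Valentini, A. (2014), Long-time relaxation in pilot-wave theory, \textit{Journal of Physics A} 47, 395306.

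Avila, A., Gou\"{e}zel, S. and Yoccoz, J.-C. (2006), Exponential mixing for the Teichm\"{u}ller flow, \textit{Publications Math\'{e}matiques de l'IH\'{E}S} 104, 143.

Baladi, V. and Liverani, C. (2012), Exponential decay of correlations for piecewise cone hyperbolic contact flows, \textit{Communications in Mathematical Physics} 314, 689.

Bohm, D. (1952), A suggested interpretation of the quantum theory in terms of `hidden' variables. I, \textit{Physical Review} 85, 166.

Bohm, D. (1953), Proof that probability density approaches $|\psi|^{2}$ in causal interpretation of the quantum theory, \textit{Physical Review} 89, 458.

Carri\`{e}re, P. (2007), On a three-dimensional implementation of the baker's transformation, \textit{Physics of Fluids} 19, 118110.

Cesa, A., Martin, J. and Struyve, W. (2016), Chaotic Bohmian trajectories for stationary states, \textit{Journal of Physics A} 49, 395301.

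de Broglie, L. (1928), La nouvelle dynamique des quanta, in \textit{\'{E}lectrons et Photons}, Paris: Gauthier-Villars.

Dolgopyat, D. (1998a), On decay of correlations in Anosov flows, \textit{Annals of Mathematics} 147, 357.

Dolgopyat, D. (1998b), Prevalence of rapid mixing in hyperbolic flows, \textit{Ergodic Theory and Dynamical Systems} 18, 1097.

Drezet, A. (2021), Justifying Born's rule $P_{\alpha}=|\Psi_{\alpha}|^{2}$ using deterministic chaos, decoherence, and the de Broglie-Bohm quantum theory, \textit{Entropy} 23, 1371.

D\"{u}rr, D., Goldstein, S. and Zangh\`{\i}, N. (1992), Quantum equilibrium and the origin of absolute uncertainty, \textit{Journal of Statistical Physics} 67, 843.

Efthymiopoulos, C., Contopoulos, G. and Tzemos, A. C. (2017), Chaos in de Broglie-Bohm quantum mechanics and the dynamics of quantum relaxation, \textit{Annales de la Fondation Louis de Broglie} 42, 133.

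Faisal, F. H. M. and Schwengelbeck, U. (1995), Unified theory of Lyapunov exponents and a positive example of deterministic quantum chaos, \textit{Physics Letters A} 207, 31.

Goldstein, S. and Struyve, W. (2007), On the uniqueness of quantum equilibrium in Bohmian mechanics, \textit{Journal of Statistical Physics} 128, 1197.

Kaufman, R. (1968), On Hausdorff dimension of projections, \textit{Mathematika} 15, 153.

Keller, J. B. (1953), Bohm's interpretation of the quantum theory in terms of `hidden' variables, \textit{Physical Review} 89, 1040.

Leclerc, G. (2025), Fourier decay of equilibrium states and the Fibonacci Hamiltonian, arXiv:2507.23731.

MacKay, R. S. (2008), A steady mixing flow with no-slip boundaries, in \textit{Chaos, Complexity and Transport}, Singapore: World Scientific.

Oldofredi, A. (2026), Hidden variables in quantum mechanics: a journey into de Broglie-Bohm pilot-wave theory, arXiv:2608.18829.

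Parry, W. and Pollicott, M. (1990), Zeta functions and the periodic orbit structure of hyperbolic dynamics, \textit{Ast\'{e}risque} 187--188.

Philbin, T. G. (2014), Derivation of quantum probabilities from deterministic evolution, arXiv:1409.7891.

Pollicott, M. (1985), On the rate of mixing of Axiom A flows, \textit{Inventiones Mathematicae} 81, 413.

Towler, M. D., Russell, N. J. and Valentini, A. (2012), Time scales for dynamical relaxation to the Born rule, \textit{Proceedings of the Royal Society A} 468, 990.

Tsujii, M. and Zhang, Z. (2023), Smooth mixing Anosov flows in dimension three are exponentially mixing, \textit{Annals of Mathematics} 197, 65.

Tzemos, A. C. and Contopoulos, G. (2020), Chaos and ergodicity in an entangled two-qubit Bohmian system, arXiv:2003.03989.

Underwood, N. G. (2018), Extreme quantum nonequilibrium, nodes, vorticity, drift and relaxation retarding states, \textit{Journal of Physics A} 51, 055301.

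Valentini, A. (1991), Signal-locality, uncertainty, and the subquantum H-theorem. I, \textit{Physics Letters A} 156, 5.

Valentini, A. (2024), The trouble with pilot-wave theory: a critical evaluation, arXiv:2408.05403.

Valentini, A. and Westman, H. (2005), Dynamical origin of quantum probabilities, \textit{Proceedings of the Royal Society A} 461, 253.

Weigert, S. (1990), The configurational quantum cat map, \textit{Zeitschrift f\"{u}r Physik B} 80, 3.

\end{document}
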